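\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumitem}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[An inverse theorem for digit sums]
{An inverse theorem for linear correlations of the binary sum of digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A63; Secondary 11B25, 11B30, 11L07}
\keywords{Binary sum of digits, carry propagation, inverse theorem,
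Thue--Morse sequence, arithmetic progressions, Beatty sequences}

\begin{abstract}
We determine when a linear correlation of the binary sum-of-digits function
fails to have a power saving.  Let
\[
 \Phi(n)=\theta_1s_2(\lfloor d_1n+a_1\rfloor)+\dots+
 \theta_rs_2(\lfloor d_rn+a_r\rfloor),
\]
where the $\theta_i$ are fixed and the $d_i,a_i\ge0$ are arbitrary real numbers
of size $N^{O(1)}$.  We show that
$\sup_\xi|\sum_{n<N}e(\Phi(n)+\xi n)|=N^{1-o(1)}$ if and only if, on most of a
progression of length $N^{1-o(1)}$, the function $\Phi$ reduces modulo one to a
combination of single carries of total complexity $o(\log N)$.  In that case
almost all nonconstant digits cancel in packets of bounded size.  The case
$r=1$ gives a criterion for Gelfond's problem on every individual progression
in $[0,x]$ with modulus up to $x^{1-\eps}$.  The proof reduces the general
correlation to the shift correlations that underlie Cusick's conjecture.
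\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Write $s_2(n)$ for the sum of the binary digits of $n$, and put
$e(y)=e^{2\pi iy}$.  Many questions about $s_2$ lead to a sum
\begin{equation}\label{eq:general-sum}
 \sum_{0\le n<N}e\bigl(\theta_1s_2(\lfloor d_1n+a_1\rfloor)+\dots+
 \theta_rs_2(\lfloor d_rn+a_r\rfloor)\bigr).
\end{equation}
The difficulty lies in uniformity: the coefficients $d_i,a_i$ may have many more
digits than the variable $n$, and those digits may form any pattern.

One case is well understood for every pattern.  The limiting distribution
$\mu_t$ of $s_2(n+t)-s_2(n)$ goes back to B\'esineau \cite{Besineau}.
Spiegelhofer and Wallner \cite{SpiegelhoferWallner} showed that its
characteristic function decays exponentially in the number of blocks of $t$.
Cheng \cite{Cheng} proved Cusick's conjecture that $\mu_t(\Z_{\ge0})>1/2$ for all
$t\ge1$, and the cyclic version, due to Tu and Deng \cite{TuDeng}, was proved
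soon afterwards \cite{Cusick,LiuLuoXie}.  All of this concerns the addition of a
constant, where the carry has two states.

Much less is known when $n$ is also multiplied.  Gelfond \cite{Gelfond} treated
a single progression $dn+a$ with small $d$.  On average over $d$, the range was
extended by Fouvry and Mauduit \cite{FouvryMauduit} and by M\"ullner and
Spiegelhofer \cite{MullnerSpiegelhofer}.  Spiegelhofer \cite{Spiegelhofer} then
proved that the Thue--Morse sequence has level of distribution $1$, which allows
$d$ to be any fixed power of $N$; see \cite{Toumi,SeveralBases} for extensions.
These theorems do not say which progressions are exceptional.  For several
multipliers, Dartyge and Tenenbaum \cite{DartygeTenenbaum} obtained individual
bounds when the multipliers are small compared with $N$.

The cases cannot be kept apart.  For $d=2^L-1$ and $a=(t+1)2^L-1$ one has
\[
 s_2(dn+a)=L+s_2(n+t)-s_2(n)\qquad(0\le n<2^L),
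\]
so Cusick's difference is the digit sum of a single progression.  Writing
several progressions side by side produces any number of multipliers in the
same way.  In this paper we find all the obstructions to a power saving in
\eqref{eq:general-sum}.

It is convenient to use fractional digits.  Let
$\chi(y)=\lfloor2y\rfloor-2\lfloor y\rfloor$, and let
\[
 W_K(y)=\sum_{0\le\ell<K}\chi(2^\ell y)
\]
be the sum of the first $K$ binary digits of the fractional part $\{y\}$.  Then
$s_2(\lfloor y\rfloor)=W_K(y/2^K)$ for $0\le y<2^K$.  Fix $C\ge1$ and
$\theta_1,\dots,\theta_r\in\R\setminus\Z$.  We consider
\begin{equation}\label{eq:Phi}
 \Phi(n)=\sum_{i=1}^r\theta_iW_{K_i}(\alpha_in+\rho_i),
 \qquad K_i\le C\log_2N,
\end{equation}
with no condition on the real numbers $\alpha_i,\rho_i$.

A \emph{carry of length $T\ge1$} is a function
\begin{equation}\label{eq:carry}
 n\longmapsto W_T(\alpha n+\rho+\delta)-W_T(\alpha n+\rho),
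 \qquad \alpha,\rho\in\R,\quad0\le\delta\le2^{-T}.
\end{equation}
It records the effect of adding $0$ or $1$ to a word of $T$ digits.  Its
\emph{cost} is $\log_2(2T)$.  A \emph{carry sum} is a constant plus a real linear
combination of carries, and its cost is the sum of their costs.  Since
$\chi(y+\frac12)-\chi(y)=1-2\chi(y)$, a single digit has cost one.  Thus every
$\Phi$ is a carry sum of cost $O(\log N)$.

\begin{defn}\label{def:reducible}
The function $\Phi$ is \emph{$\eps$-reducible} if there are an arithmetic
progression $P\subseteq\{0,\dots,N-1\}$ with $|P|\ge N^{1-\eps}$ and a carry sum
$\Psi$ of cost at most $\eps\log_2N$ such that $\Phi(n)\equiv\Psi(n)\pmod1$ for
all but at most $\eps|P|$ elements $n\in P$.
\end{defn}

\begin{thm}\label{thm:main}
Let $0<\eps\le1/10$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
\item There is $\eta=\eta(\eps,C,\theta_1,\dots,\theta_r)>0$ with the following
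property.  If $N\ge1/\eta$ and
\begin{equation}\label{eq:large-sum}
 \Bigl|\sum_{0\le n<N}e(\Phi(n)+\psi(n))\Bigr|\ge N^{1-\eta}
\end{equation}
for some real polynomial $\psi$ of degree at most $C$, then $\Phi$ is
$\eps$-reducible.
\item Conversely, if $N\ge2$ and $\Phi$ is $\eps$-reducible, then for some
$\xi\in\R$,
\[
 \Bigl|\sum_{0\le n<N}e(\Phi(n)+\xi n)\Bigr|\gg\frac{N^{1-A\eps}}{\log N}.
\]
Here $A$ and the implied constant are absolute.
\end{enumerate}
\end{thm}

The second theorem describes how the reduction takes place.  The \emph{digits}
of $\Phi$ are the functions $\chi(2^\ell(\alpha_in+\rho_i))$ with $0\le\ell<K_i$.
Such a digit has \emph{weight} $\theta_i$ and \emph{frequency} $2^\ell\alpha_i$.
We write $\|y\|$ for the distance from $y$ to $\Z$.

\begin{thm}\label{thm:packets}
In Theorem~\ref{thm:main}\textup{(i)}, the constant $\eta$ and the progression
$P$, of difference $h$, can be chosen so that the following also holds.  After
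removing some digits that are constant on $P$ and at most $\eps\log_2N$ others,
the digits of $\Phi$ split into packets, each with at least two and at most
$1/\eta$ members.  In each packet:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
\item the weighted sum of the digits is constant modulo one on all but at most
$\eps|P|$ elements of $P$;
\item any two frequencies $\beta,\beta'$ satisfy
$\|h(b\beta+b'\beta')\|\le N^{\eps-1}$ for some odd integers $b,b'$ with
$|b|,|b'|\le1/\eta$.
\end{enumerate}
\end{thm}

The coefficients in (ii) are bounded independently of $N$.  In the cyclic
setting of Tu and Deng, to which Tang, Carlet and Tang \cite{TangCarletTang}
added an arbitrary multiplier, the relations become exact.  For $M=2^k-1$, put
$\wt(n)=s_2(n\bmod M)$.

\begin{cor}\label{cor:cyclic}
For every $\eps>0$ there is $\eta>0$ such that the following holds for all large
$k$.  Suppose that $u_1,\dots,u_r$ are units modulo $M=2^k-1$, that
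$t_1,\dots,t_r\in\Z$, and that
\[
 \Bigl|\sum_{n\bmod M}e\Bigl(\sum_{i=1}^r\theta_i\wt(u_in+t_i)\Bigr)\Bigr|
 \ge M^{1-\eta}.
\]
Then for each $i$ there are $j\ne i$, $0\le\ell<k$, and odd $b,b'$ with
$|b|,|b'|\le1/\eta$ such that $\gcd(bu_i+2^\ell b'u_j,M)\ge M^{1-\eps}$.
\end{cor}

The argument passes from shifts to general coefficients in three stages.
First, we treat sums of translates $\sum_g\lambda_gW_K(y+\gamma_g)$, the
several-shift form of Cusick's difference.  Either the points $2^\ell\gamma_g$
nearly cancel at almost every level $\ell$, or suitable differences of any
order have exponentially small Fourier coefficients.  The contraction used here
follows the carry recursions of Drmota, Mauduit and Rivat \cite{DMR} and of
Konieczny \cite{Konieczny}.

Second, we allow dilates $W_K(B_iy+\rho_i)$ with odd $B_i$ of size $2^{o(K)}$.
Hermite's identity turns dilates with fixed ratios into translates.  The other
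dilates are removed by differencing along $B_i^{-1}H$, where $H$ is a sparse
random word.  Such a shift changes few digits of $B_iy$, but it looks random to
every smaller multiplier whose ratio to $B_i$ has large height.

Third, we cut the digits of $\Phi$ into windows and collect windows with
commensurable frequencies into families.  Each family can be isolated by
eliminating the other windows one at a time.  This elimination is
Spiegelhofer's method \cite{Spiegelhofer}, which builds on work of Mauduit and
Rivat \cite{MauduitRivat}.  The decomposition into families takes the place of
his average over the modulus.

Section~\ref{sec:tools} collects elementary identities and tools.
Sections~\ref{sec:translates} and \ref{sec:dilates} deal with translates and
dilates.  Section~\ref{sec:families} constructs the families, and
Section~\ref{sec:proofs} proves the results stated above.

\section{Digit identities, Wiener norms, and differencing}\label{sec:tools}

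\subsection{Reflection and multiplication}
Put $\T=\R/\Z$.

\begin{lem}\label{lem:multiplication}
Let $b$ be an odd integer and $\ell\ge0$.  If $2^{\ell+1}(by+\rho)\notin\Z$, then
\[
 \chi(2^\ell(by+\rho))
 =\sgn(b)\sum_{c=0}^{|b|-1}\chi\Bigl(2^\ell\Bigl(y+\frac{\rho+c}b\Bigr)\Bigr)
 -\frac{b-1}2.
\]
\end{lem}

\begin{proof}
For $b>0$, Hermite's identity $\lfloor by\rfloor=\sum_c\lfloor y+c/b\rfloor$
gives $\chi(by)=\sum_c\chi(y+c/b)-(b-1)/2$.  Multiplication by $2^\ell$ permutes
the fractions $c/b$ modulo one, so the formula follows.  For $b<0$, use
$\chi(-y)=1-\chi(y)$, valid when $2y\notin\Z$.
\end{proof}

\begin{exa}
One has $W_K(3y)-W_K(y)-W_K(y+\frac13)-W_K(y+\frac23)=-K$.  Thus packets need not
be pairs, and the coefficients in Theorem~\ref{thm:packets} need not be $\pm1$.
\end{exa}

\subsection{Wiener norms}
The \emph{Wiener norm} of a function on a finite set of integers is the infimum
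of $\sum|c_\xi|$ over its representations $\sum c_\xi e(\xi n)$ with $\xi\in\R$.  On
$\Z/2^K\Z$ it is the sum of the absolute values of the Fourier coefficients.  In
both cases it is submultiplicative.

\begin{lem}\label{lem:rational}
Let $N\ge2$, $L=\lceil\log_2(6N^4)\rceil$, and $\alpha,\rho\in\R$.  There are
integers $a,d$ with $d/2^L=\alpha+O(1/N)$ and
\[
 \lfloor\alpha n+\rho\rfloor=\lfloor(dn+a)/2^L\rfloor\qquad(0\le n<N).
\]
Moreover, $\chi(\alpha n+\rho)$ has Wiener norm $O(\log N)$ on $0\le n<N$.
\end{lem}

\begin{proof}
Put $m_n=\lfloor\alpha n+\rho\rfloor$.  The inequalities $m_n\le un+v\le m_n+1$
define a polygon in the $(u,v)$-plane with nonempty interior.  The coordinates
of each vertex have a common denominator less than $N$.  The centroid of three
vertices is therefore an interior point that satisfies every inequality with
margin at least $1/(3N^3)$.  Round its coordinates to multiples of $2^{-L}$.
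Comparing $n=0$ with $n=N-1$ gives the estimate for $d/2^L$.

Applied to $2\alpha,2\rho$, this expresses $\chi(\alpha n+\rho)$ as the indicator
of an interval in $\Z/2^{L+1}\Z$, evaluated at $dn+a$.  That indicator has Wiener
norm $O(L)$.
\end{proof}

\subsection{Differencing}
Write $\Delta_zF(y)=F(y+z)\overline{F(y)}$.  We use the following standard form
of the iterated van der Corput inequality.

\begin{lem}\label{lem:box}
Let $x,u_1,\dots,u_D$ be independent, finitely supported random elements of an
abelian group, and let $u_w'$ be an independent copy of $u_w$.  Let $|F|\le1$, and
let $f_w(x,u_1,\dots,u_D)$ be bounded by one and not depend on $u_w$.  Then
\[
 \Bigl|\E F\Bigl(x+\sum_wu_w\Bigr)\prod_wf_w\Bigr|^{2^D}
 \le\E_{u,u'}\Bigl|\E_x\Delta_{u_1'-u_1}\cdots\Delta_{u_D'-u_D}
 F\Bigl(x+\sum_wu_w\Bigr)\Bigr|.
\]
\end{lem}

\begin{proof}
For fixed $x$, apply the Cauchy--Schwarz inequality $D$ times.  The $w$th
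application removes all copies of $f_w$ and doubles $u_w$.  Then average over $x$
by Jensen's inequality.
\end{proof}

\section{Sums of translates}\label{sec:translates}

In this section
\begin{equation}\label{eq:translates}
 f(y)=\sum_{g=1}^G\lambda_gW_K(y+\gamma_g),\qquad\lambda_g\in\R,\quad\gamma_g\in\T.
\end{equation}
A \emph{level} is an integer $0\le\ell<K$.

\subsection{Balanced levels}
A level $\ell$ is \emph{$T$-balanced} if the indices $g$ can be divided into
groups so that, in each group, $\sum\lambda_g\in\Z$ and the points
$2^\ell\gamma_g$ lie in an arc of length less than $2^{-T}$.

\begin{lem}\label{lem:balanced}
Cut the levels into consecutive blocks of length $T$.  Call a block bad if it is
incomplete or its first level is not $T$-balanced.  Let $U$ be the number of bad
blocks, and put
\[
 S=G\Bigl(\frac KT\log_2(2T)+TU\Bigr).
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
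\item For every $\alpha$, the function $f(\alpha n)$ is congruent modulo one to a
carry sum of cost at most $S$.
\item For every $y_0$, the function $x\mapsto e(f(y_0+x/2^K))$ on $\Z/2^K\Z$ has
Wiener norm $2^{O(S)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The complete block starting at $\ell$ contributes
$\sum_g\lambda_gW_T(2^\ell y+2^\ell\gamma_g)$.  Suppose it is not bad.  In a group
write $2^\ell\gamma_g=t+\delta_g$ with $0\le\delta_g<2^{-T}$.  Modulo one, the
group contributes
\begin{equation}\label{eq:group}
 \sum_g\lambda_g\bigl(W_T(2^\ell y+t+\delta_g)-W_T(2^\ell y+t)\bigr).
\end{equation}
A bad block contains at most $GT$ digits.  This proves (i).

For (ii), note that $W_K(y_0+x/2^K+\gamma_g)=s_2((x+c_g)\bmod2^K)$ for an integer
$0\le c_g<2^K$.  Classify $x$ by the carries that enter each block in the $G$
additions $x+c_g$.  There are at most $2^{G\lceil K/T\rceil}$ classes.  A class is
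defined by restricting the integer $X$ formed by the digits of $x$ in each block
to an interval.  On a class, a complete block contributes
$\sum_g\lambda_gs_2((X+c_g')\bmod2^T)$ with constants $c'_g$.

If the block is not bad, the $c_g'$ in each group take at most two values,
consecutive modulo $2^T$.  The contribution modulo one then depends only on the
numbers of trailing ones of at most $G$ translates of $X$.  Its exponential,
restricted to the interval, is thus a combination with unimodular coefficients
of at most $(T+1)^G$ indicators of progressions whose differences are powers of
two.

For a function $F$ of a block of length $T$, put
\[
 \|F\|_*=\sup_{\phi\in\R}\sum_{0\le a<2^T}
 \Bigl|2^{-T}\sum_{0\le X<2^T}F(X)e\bigl(-(a+\phi)X/2^T\bigr)\Bigr|.
\]
Summing geometric series gives $\|F\|_*=O(T)$ for each of these indicators, and
$\|F\|_*\le2^T$ whenever $|F|\le1$.  The Wiener norm of a product of functions of
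distinct blocks is at most the product of their norms $\|\cdot\|_*$.  Indeed, its
Fourier coefficients factor over the blocks, and the leading digits of the
frequency occur only in the factor of the least significant block.  Sum over
those digits and repeat.  Adding over the classes proves (ii).
\end{proof}

\begin{exa}
For $\theta(W_K(y+t/2^K)-W_K(y))$, the number $U$ is at most a constant times the
number of blocks of ones in $t$, plus one.  A Cusick difference with $o(K)$
blocks therefore has cost $o(K)$.
\end{exa}

\subsection{Active levels}
Let $L\ge5$ and $\lambda\notin\Z$.  A level $\ell$ is \emph{$(L,\lambda)$-active}
if there are $t\in\T$ and a set of indices $\Gamma$ with
$\sum_{g\in\Gamma}\lambda_g=\lambda$ such that
\begin{equation}\label{eq:active}
 \|2^\ell\gamma_g-t\|\le2^{-L-3}\quad(g\in\Gamma),\qquad
 \|2^{\ell+2}\gamma_g-4t\|\ge2^{4-L}\quad(g\notin\Gamma).
\end{equation}

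\begin{lem}\label{lem:active}
Suppose that at least $\rho K$ levels are $(L,\lambda)$-active, where $\rho>0$.
There is $c=c(G,L,\lambda,\rho)>0$ such that, for $K\ge1/c$, $y_0\in\T$ and
$\xi\in\Z$,
\[
 \bigl|\E_{x\bmod2^K}\,e\bigl(f(y_0+x/2^K)+\xi x/2^K\bigr)\bigr|\le2^{-cK}.
\]
\end{lem}

\begin{proof}
Let $f_m$ be \eqref{eq:translates} with $W_m$ in place of $W_K$.  Put
\[
 A_m(y)=\E_{y'\in y+2^{-m}\Z/\Z}\,e(f_m(y')+\xi y'),\qquad M_m=\sup_y|A_m(y)|.
\]
For $m<m'$, both $A_m$ and $f_{m'}-f_m$ have period $2^{-m}$.  Hence $A_{m'}(y)$ is
the average of
\begin{equation}\label{eq:summand}
 A_m(y')\,e(f_{m'}(y')-f_m(y'))
\end{equation}
over $y'\in y+2^{-m'}\Z$ modulo $2^{-m}$.  In particular $M_{m'}\le M_m\le1$.

Choose $L_0$ with $2^{L_0}>G$.  Let $\ell$ be active, put $m=\ell-L_0$ and
$m'=\ell+L+3$, and assume $0\le m<m'\le K$.  Given $y$, choose
$y'\in y+2^{-m'}\Z$ with
\[
 \|2^\ell y'+t-\tfrac12+2^{-L-1}\|\le2^{-L-4}.
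\]
We may add any multiple of $2^{-\ell}$ to $y'$.  The resulting $2^{L_0}$ intervals
$[y',y'+2^{-\ell-1}]$ are disjoint modulo $2^{-m}$, so one of them avoids all the
sets $-\gamma_g+2^{-m}\Z$.  On that interval both $f_m(y)$ and $A_m(y)e(-\xi y)$
are constant.  With $u=2^{-\ell-L}$ and $v=2^{-\ell-2}$, it contains
\[
 y',\qquad y'+u,\qquad y'+v,\qquad y'+u+v.
\]

Consider the digits in places $\ell+1,\dots,\ell+L$ of these four points
translated by $\gamma_g$.  For $g\in\Gamma$ they are
\[
 011^{L-2},\qquad100^{L-2},\qquad101^{L-2},\qquad110^{L-2},
\]
where the exponent applies to the last letter only.  All other digits agree.  The
sum of the four values of $W_{m'}$ with signs $+,-,-,+$ is therefore $1$.

For $g\notin\Gamma$, \eqref{eq:active} gives
$\|2^{\ell+2}(y'+\gamma_g)\|>2^{2-L}$, so the digits in places
$\ell+3,\dots,\ell+L$ are not all ones.  Adding $u$ changes only these places, and
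adding $v$ changes only earlier ones.  The signed sum is $0$.

Thus four of the terms \eqref{eq:summand} equal a common factor, of modulus at
most $M_m$, times numbers $e(\phi_j)$ with $\phi_1-\phi_2-\phi_3+\phi_4=\lambda$.
As $\lambda\notin\Z$, this gives $M_{m'}\le(1-c')M_m$ with
$c'=c'(G,L,\lambda)>0$.  There are at least $\rho K/(L+L_0+4)-O(1)$ disjoint
segments $[m,m']$ of this kind, and the lemma follows.
\end{proof}

\subsection{A dichotomy}
From now on we work with sequences and pass freely to subsequences.  An object
is \emph{fixed} if it does not vary along the sequence.

\begin{lem}\label{lem:dichotomy}
Let $G$ and the $\lambda_g$ be fixed, let $K\to\infty$, and let the $\gamma_g$
vary.  Along a subsequence, one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=2.7em]
\item For each fixed $T$, all but $o(K)$ levels are $T$-balanced.
\item There is a fixed point $(t_g)\in\T^G$ each of whose neighborhoods contains
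$(2^\ell\gamma_g)_g$ for $\gg K$ levels $\ell$.  After reindexing, it satisfies
$\sum_{t_g=t_1}\lambda_g\notin\Z$, and $4t_g\ne4t_1$ whenever $t_g\ne t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be a weak limit of the uniform measures on the points
$(2^\ell\gamma_g)_g$, $0\le\ell<K$.  It is invariant under doubling.  Let $Z$ be
the set of $(t_g)$ such that $\sum_{t_g=t}\lambda_g\in\Z$ for every $t$.  Being
$T$-balanced is an open condition satisfied on $Z$, so (I) holds if $\nu(Z)=1$.

Otherwise, note that the sets $\{t_g=t_{g'}\}\subseteq\{4t_g=4t_{g'}\}$ have equal
measure by invariance.  Any point of the support of $\nu$ outside $Z$ and outside
these null differences satisfies (II).
\end{proof}

\section{Dilates and sparse random shifts}\label{sec:dilates}

\subsection{Spread points}
Let $K\to\infty$, and fix $\zeta>0$.  A random point $z\in\T$ is
\emph{$\zeta$-spread} if there is a fixed integer $R\ge1$ with the following
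property for large $K$.  All but $o(K)$ of the first $K$ digit places are divided
into $o(K)$ blocks of consecutive places, numbered from the least significant.
Given the digits of $z$ in the blocks numbered at most $j-R$, block $j$ takes any
one value with probability at most $2^{-(1-\zeta)m}$, where $m$ is its length.

\begin{lem}\label{lem:hitting}
For each arc $I$ of positive length and each $\rho>0$, there is $\zeta>0$ with the
following property.  If $z$ is $\zeta$-spread and $\Lambda$ is a set of at least
$\rho K$ levels, then for large $K$,
\[
 \mathbb P\bigl(\#\{\ell\in\Lambda:2^\ell z\in I\}\le\zeta K\bigr)\le2^{-\zeta K/R}.
\]
\end{lem}

\begin{proof}
The arc contains all points beginning with some word of length $L_1\ge1$.  For
large $K$, choose at least $\rho K/(2L_1)$ levels $\ell\in\Lambda$ for which the
segments $\ell+1,\dots,\ell+L_1$ are disjoint and each lies within a block.  Let
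$X$ count the segments on which $z$ shows the word.  Put $p=2^{-L_1-1}$ and
$\zeta=p\rho/(6L_1)$.

Suppose a block of length $m$ contains $b$ segments and contributes $X'$ to $X$.
Comparison with uniform digits bounds the conditional expectation of $2^{-X'}$ by
$2^{\zeta m}(1-p)^b\le2^{\zeta m-pb}$.  These bounds multiply over the blocks in a
residue class modulo $R$.  H\"older's inequality over the $R$ classes gives
$\E2^{-X/R}\le2^{-2\zeta K/R}$.  Now apply Markov's inequality.
\end{proof}

An \emph{$\omega$-sparse word} is a random integer $0\le H<2^K$ whose digits are
independent and equal to one with probability $\omega$.  The next lemma shows
that division by a large odd number spreads such a word, however small $\omega$
is.  Its Fourier estimate counts digit changes, as in the work of Chung, Diaconis
and Graham \cite{CDG}.

\begin{lem}\label{lem:division}
Fix $0<\omega\le1/2$.  Let $p,q$ be coprime odd integers with $|p|\le q$,
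$q\to\infty$ and $q=2^{o(K)}$.  Let $H,H'$ be independent $\omega$-sparse words,
and let $Z\equiv pq^{-1}(H'-H)\pmod{2^K}$.  Then $Z/2^K$ is $\zeta$-spread for every
fixed $\zeta>0$.
\end{lem}

\begin{proof}
Put $m=\lfloor\log_2q\rfloor$, and number binary digits from zero, starting with
the least significant.  Use the complete blocks $[j,j+m)$ with $m\mid j$ and
$j\ge Rm$, where $R$ is to be chosen.  Condition on $H$ and on all digits of $H'$
outside $[j-(R-1)m,j)$.  This determines the blocks of $Z$ at distance at least
$R$ below the given one.

Put $J=j+m$ and $Y=H'\bmod2^J$.  If $qY'\equiv pY\pmod{2^J}$, then
\[
 \frac{Y'}{2^J}=\frac{pY}{q2^J}+\frac vq,\qquad v\equiv-p2^{-J}Y\pmod q.
\]
The conditioning confines the first term on the right to an interval of length
$2^{-m}$.  A prescribed value of the block of $Z$ confines the left side to an arc
of that length.  As $2^{1-m}<4/q$, at most five residues of $Y$ modulo $q$ remain.

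Let $\phi(y)=\prod_{0\le i<m}(1-\omega+\omega e(2^iy))$.  By Fourier inversion and
H\"older's inequality, each residue has conditional probability at most
\[
 \frac1q\sum_{a\bmod q}\prod_{i=0}^{R-2}|\phi(2^{im}a/q)|
 \le\frac1q\sum_{a\bmod q}|\phi(a/q)|^{R-1}.
\]
If the first two digits of $y$ differ, then
$|1-\omega+\omega e(y)|^2\le1-\omega$.  The fractions $a/q$ are distinguished by
their first $m+1$ digits.  The last expression is therefore at most
\[
 \frac2q\bigl(1+(1-\omega)^{(R-1)/2}\bigr)^m.
\]
For a sufficiently large fixed $R$, this is at most $\frac15\,2^{-(1-\zeta)m}$ once
$m$ is large.
\end{proof}

\subsection{Clusters of multipliers}
Consider a fixed number of dilates,
\begin{equation}\label{eq:dilates}
 f(y)=\sum_i\vartheta_iW_K(B_iy+\rho_i),
\end{equation}
where the real numbers $\vartheta_i$ are fixed and the $B_i$ are odd integers with
$|B_i|=2^{o(K)}$.  Along a subsequence, each ratio $B_i/B_j$ is either fixed or has
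height tending to infinity.  Indices with fixed ratios form a \emph{cluster}.  In a
cluster we may write $B_i=b_iB$, where $B>0$ is their greatest common divisor and
the $b_i$ are fixed odd integers.

By Lemma~\ref{lem:multiplication}, the cluster contributes a constant plus
\begin{equation}\label{eq:cluster}
 \sum_{g=1}^G\lambda_gW_K(By+\gamma_g),
\end{equation}
with $G$ and the $\lambda_g$ fixed, provided that no $2^K(B_iy+\rho_i)$ is an
integer.  Pass to a subsequence on which Lemma~\ref{lem:dichotomy} applies to every
cluster.  A cluster is \emph{cancelling} if it satisfies (I).

\begin{prop}\label{prop:dilates}
Suppose that some cluster is not cancelling, and fix $D_0\ge1$.  There are
$\zeta_0,c>0$ with the following property for large $K$.  If $z_1,\dots,z_{D_0}$ are
independent random points of $\T$, each lying in any arc of length $2^{-K}$ with
probability at most $2^{-(1-\zeta_0)K}$, then
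\[
 \E\Bigl|\int_\T\Delta_{z_1}\cdots\Delta_{z_{D_0}}e(f)(y)\,dy\Bigr|\le2^{-cK}.
\]
\end{prop}

\begin{proof}
Among the clusters that are not cancelling, take one with least $B$, and call it
the target.  There are finitely many choices, so we may treat the target as fixed.
Let $i=1,\dots,D_1$ be the indices in the other clusters that are not cancelling,
and put $D=D_0+D_1$.  For these indices, $B/B_i=p_i/q_i$ in lowest terms with
$|p_i|\le q_i$ and $q_i\to\infty$.

Let $H_i,H_i'$ be independent $\omega$-sparse words, with $\omega$ chosen below.  Put
\[
 z_{D_0+i}=B_i^{-1}(H_i'-H_i)/2^K,
\]
where the inverse is taken modulo $2^K$.  Write $y=y_0+x/2^K$ and apply
Lemma~\ref{lem:box} in $\Z/2^K\Z$ with $u_i=B_i^{-1}H_i$ and $f_i=1$.  By Jensen's
inequality it suffices to prove that
\begin{equation}\label{eq:goal-dilates}
 \E_z\bigl|\E_x\Delta_{z_1}\cdots\Delta_{z_D}e(f)(y_0+x/2^K)\bigr|
\end{equation}
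is exponentially small in $K$, uniformly in $y_0$.  Here we may replace each cluster
by \eqref{eq:cluster}, since for each $z$ this affects only a null set of $y_0$.

\emph{The target.}  Take $(t_g)$ from (II).  Put $\Gamma=\{g:t_g=t_1\}$ and
$\lambda=\sum_\Gamma\lambda_g$.  Choose $0<\delta_0\le1/2$ with
$\|4t_g-4t_1\|\ge\delta_0$ for $g\notin\Gamma$.  Set $\delta=\delta_0/(16D)$ and
$I=[\delta,2\delta]$, and choose $L\ge5$ with $2^{4-L}\le\delta$.  The set
\[
 \Lambda=\{\ell:\|2^\ell\gamma_g-t_g\|\le2^{-L-3}\text{ for all }g\}
\]
contains a fixed positive proportion of the levels.

The $D$-fold difference of the target is a sum of $2^DG$ translates in the variable
$By$.  The shifts are $\gamma_g+\sum_{w\in\Omega}Bz_w$ for
$\Omega\subseteq\{1,\dots,D\}$.  Suppose that $\ell\in\Lambda$ and $2^\ell Bz_w\in I$
for every $w$.  For nonempty $\Omega$ we then have
$2^{\ell+2}\sum_\Omega Bz_w\in[4\delta,\delta_0/2]$.  Hence $\ell$ is
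$(L,(-1)^D\lambda)$-active, with center $t_1$ and distinguished indices
$(g,\varnothing)$, $g\in\Gamma$.

For $w\le D_0$, the point $Bz_w$ is $2\zeta_0$-spread with a single block, because
$B=2^{o(K)}$.  For $w>D_0$, it is $\zeta$-spread for every $\zeta>0$ by
Lemma~\ref{lem:division}.  Apply Lemma~\ref{lem:hitting} to $Bz_1,\dots,Bz_D$ in turn,
each time keeping the levels at which $I$ is hit.  If $\zeta_0$ is small enough,
then outside an event of exponentially small probability at least $\rho K$ levels
are active.  The constant $\rho>0$ does not depend on $\omega$.  By
Lemma~\ref{lem:active} and the substitution $x\mapsto Bx$, all Fourier coefficients
of the target factor in \eqref{eq:goal-dilates} are then at most $2^{-c_1K}$, with
$c_1>0$ independent of $\omega$.

\emph{The other factors.}  A cancelling cluster contributes $2^D$ factors.  Each has
Wiener norm $2^{o(K)}$ by Lemma~\ref{lem:balanced}(ii), with $T\to\infty$ slowly.  An
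index $i\le D_1$ contributes $2^{D-1}$ factors of the form
\[
 e\bigl(\pm\vartheta_i(W_K(y'+H_i'/2^K)-W_K(y'+H_i/2^K))\bigr),
 \qquad y'=y_0'+B_ix/2^K.
\]
Except with exponentially small probability, all the words $H_i,H_i'$ have at most
$2\omega K$ ones.  A complete block on which both words vanish is not bad, so
Lemma~\ref{lem:balanced}(ii) applies with $U\le4\omega K+1$.  Choose $T$ large and
then $\omega$ small.  The product of all factors other than the target then has
Wiener norm at most $2^{c_1K/2}$.

Outside the exceptional events, the inner average in \eqref{eq:goal-dilates} is
therefore at most $2^{-c_1K/2}$.  On those events it is at most one.
\end{proof}

\section{Families of windows}\label{sec:families}

In this section $N\to\infty$ and $k=\log_2N$.

\subsection{Reduction to one progression}
Apply Lemma~\ref{lem:rational} to $2^{K_i}\alpha_i$ and $2^{K_i}\rho_i$, and reduce
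the resulting integers $d_i,a_i$ modulo $2^{L+K_i}$.  With
$E=L+\max_iK_i+\lceil k\rceil$, put
\[
 d=\sum_id_i2^{(i-1)E},\qquad a=\sum_ia_i2^{(i-1)E},\qquad
 \beta_x=d/2^x\quad(x\in\Z).
\]
Then $0\le d\le N^{C_1}$ for a fixed $C_1$.  For $0\le n<N$, the digit
$\chi(2^\ell(\alpha_in+\rho_i))$ equals $\chi((dn+a)/2^x)$ at the \emph{position}
$x=(i-1)E+L+K_i-\ell$, and
\begin{equation}\label{eq:frequency}
 \|\beta_x-2^\ell\alpha_i\|=O(1/N).
\end{equation}
Give this position weight $\theta_i$, and give all other integers weight zero.  The
weight changes at no more than $2r$ places.

\subsection{Relations between positions}
Let $\sigma\ge0$.  A position $x$ is \emph{$\sigma$-major} if
$\|q\beta_x\|\le N^{\sigma-1}$ for some $1\le q\le N^\sigma$, and
\emph{$\sigma$-minor} otherwise.  Minor positions lie in $[1,(C_1+1)k]$.  Write
$x\sim_\sigma x'$, and call $x'$ a \emph{$\sigma$-partner} of $x$, if
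\[
 \|b\beta_x+b'\beta_{x'}\|\le N^{\sigma-1}
\]
for some integers $b,b'$ with $0<|b|,|b'|\le N^\sigma$ and $\nu_2(b)=\nu_2(b')$.  This
relation is reflexive and symmetric.  The following rules hold after adding $O(1/k)$
to the exponent in each conclusion.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item If $x\sim_\sigma x'\sim_{\sigma'}x''$, then $x\sim_{\sigma+\sigma'}x''$.
\item If $x\sim_\sigma x'$, then $x+u\sim_{\sigma+|u|/k}x'+u$.
\item If $x$ is $\sigma$-major, then $x+u$ is $(\sigma+|u|/k)$-major, and each
$\sigma'$-partner of $x$ is $(\sigma+\sigma')$-major.
\item If $x\sim_\sigma x'$ and $x\ne x'$, then $x$ is $(\sigma+|x-x'|/k)$-major.
\end{enumerate}
They follow by elimination and from $\beta_{x-u}=2^u\beta_x$.  In (R4), the condition
on valuations ensures that $b+2^ub'\ne0$ for $u\ne0$.

\begin{prop}\label{prop:families}
Fix $\eps>0$.  Along a subsequence there are a fixed $0<\kappa<\eps/7$, an integer
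$h=2^KN^{o(1)}$ with $K=\lfloor\kappa k\rfloor$, and a fixed number of disjoint
intervals of $K$ positions, called windows.  The weight is constant on each window,
and the windows are grouped into families so that the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
\item All but at most $\eps k$ of the positions outside the windows satisfy
\begin{equation}\label{eq:frozen}
 \|h\beta_x\|\le2^KN^{o(1)-1}.
\end{equation}
\item For each family of windows $(x_i-K,x_i]$ there are $\alpha\in\R$ and odd
integers $B_i$ with $|B_i|=N^{o(1)}$ such that
\begin{gather}
 \|h\beta_{x_i}-B_i\alpha\|\le2^KN^{o(1)-1},\label{eq:common}\\
 \|q\alpha\|\ge2^{50K}/N\qquad(1\le q\le2^{50K}).\label{eq:minor}
\end{gather}
\item For this $\alpha$, suppose that $\|p\alpha+qh\beta_{x'}\|\le2^{11K}/N$, where
$x',p,q\in\Z$, $0<|p|<2^K$ and $0<|q|\le2^{2K}$.  Then $x'-\nu_2(q)$ lies in a window
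of the family.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Choice of scales.}  Pass to a subsequence on which the number of
$\sigma$-minor positions, divided by $k$, converges for every rational $\sigma>0$.
The limit is bounded and increases as $\sigma$ decreases.  Choose a rational
$0<\sigma_0<1$ at which it is within $\eps/4$ of its supremum.  Let $X$ be the set of
$\sigma_0$-minor positions.  For $x\in X$ and $\sigma\le\sigma_0/10$, put
\[
 O_\sigma(x)=\{o\in\Z:x\sim_\sigma x+o\}.
\]
Distinct elements of this set differ by more than $\sigma_0k/2$.  Otherwise (R1), (R4)
and (R3) would make $x$ a $(3\sigma+\sigma_0/2+o(1))$-major position.  Since partners
of $x$ lie in $[1,(C_1+1)k]$ by (R3), we have $|O_\sigma(x)|\le m_0$ for a fixed $m_0$.

Apply the same limiting argument to $k^{-1}\sum_{x\in X}|O_\sigma(x)|$, which decreases
with $\sigma$.  Choose $0<\tau\le\sigma_0/10$ at which its limit is within $\eps/4$ of
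the infimum.  Let $\delta\to0$ so slowly that both normalized counts at $\delta$ tend
to their extreme values.  Call $x$ \emph{regular} if $x\in X$ and
$O_\tau(x)=O_\delta(x)$, and denote this set by $O(x)$.  All but at most $2\eps k/3$
positions are regular or $\delta$-major.  Fix $\kappa<\eps/7$ with
$\kappa\le\tau/100$ and $2rm_0\kappa\le\eps/3$.

\emph{The windows.}  Cut $\Z$ into intervals of length $K$.  For each interval $I$
containing $x+\min O(x)$ for some regular $x$, choose one such $x$.  The corresponding
family consists of the windows $I+o_i-\min O(x)$ with $o_i\in O(x)$.  Their upper
endpoints are $x_i=x+o_i+u$ for one integer $0\le u<K$.  For $0\le v<K$,
\begin{equation}\label{eq:partners}
 \text{the $\tau/2$-partners of $x_i-v$ are exactly the positions $x_j-v$.}
\end{equation}
Indeed, these positions are $(2\delta+\kappa+o(1))$-partners by (R1) and (R2).
Conversely, translating a $\tau/2$-partner by $v-u$ gives a $\tau$-partner of $x$.

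By \eqref{eq:partners}, the least $\tau/2$-partner of any position in the family lies
in $I$.  Different families are therefore disjoint.  Windows in one family are
disjoint because $\sigma_0k/2>K$.  If $x'$ is regular, then $x'+\min O(x')$ lies in a
chosen interval, and \eqref{eq:partners} shows that $x'$ belongs to its family.  All
positions in the windows are $\sigma_0/2$-minor by (R3), so the number of windows is
bounded.  Discard each family in which the weight changes inside a window.  This
uncovers at most $2rm_0K\le\eps k/3$ positions.

\emph{The step $h$.}  Suppose that $x\le x'\le x+k/2$ are $\delta$-major.  Write
$q\beta_x=A+E_1$ and $q'\beta_x=A'+E_2$, where $q,q'$ are the multipliers for $x,x'$,
$A,A'\in\Z$, $|E_1|\le N^{\delta-1}$ and $|E_2|\le N^{\delta-1/2}$.  The integer
$qA'-q'A=q'E_1-qE_2$ is $o(1)$, so it vanishes.  Hence $|E_2|\le N^{2\delta-1}$.  Cover
$[1,(C_1+1)k]$ by intervals of length $k/2$, and multiply together the multipliers of
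the last $\delta$-major position in each.  We obtain $Q=N^{o(1)}$ with
$\|Q\beta_x\|\le N^{o(1)-1}$ for every $\delta$-major $x$.

For each family, with its regular position $x$, choose relations
$\|c_i\beta_x+c_i'\beta_{x+o_i}\|\le N^{\delta-1}$ witnessing $x\sim_\delta x+o_i$.  Let
$h=2^KQ\prod|c_i'|$, the product running over all windows.  This gives (i).

In one family, let $b$ be the product of the odd parts of the $|c_i'|$, and put
\[
 \alpha=(h/b)\beta_{x+u},\qquad B_i=-bc_i/c_i'.
\]
The $B_i$ are odd integers of size $N^{o(1)}$, and
\[
 h\beta_{x_i}-B_i\alpha=\frac h{2^uc_i'}\,(c_i\beta_x+c_i'\beta_{x+o_i}).
\]
This proves \eqref{eq:common}.  Since $x+u$ is $\sigma_0/2$-minor and
$\kappa\le\sigma_0/1000$, we also have \eqref{eq:minor}.

Finally, in (iii) write $p=2^vp'$ and $q=2^{v'}q'$ with $p',q'$ odd.  Then
\[
 p\alpha+qh\beta_{x'}=p'(h/b)\beta_{x+u-v}+q'h\beta_{x'-v'}.
\]
The two coefficients have the same valuation and size at most $2^{4K}$.  Hence
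$x+u-v\sim_{\tau/2}x'-v'$.  As $v<K$, assertion (iii) follows from
\eqref{eq:partners}.
\end{proof}

\section{Elimination and the proof of the inverse theorem}\label{sec:proofs}

\subsection{Passing to a progression}
Suppose that Theorem~\ref{thm:main}(i) or Theorem~\ref{thm:packets} fails for some
$\eps$.  Then there is a sequence of counterexamples with $\eta\to0$ and
$N\to\infty$, so the sums \eqref{eq:large-sum} have size $N^{1-o(1)}$.  Apply
Proposition~\ref{prop:families} with $\eps/2$.

Put $J=\lfloor N/2^{6K}\rfloor$, so that $J\ge N^{1-\eps}$.  Apart from at most $hJ$
integers, cut $[0,N)$ into progressions
\[
 P=\{n_0+hj:0\le j<J\}.
\]
A digit satisfying \eqref{eq:frozen} changes its value at most $N^{o(1)}$ times in each
residue class modulo $h$.  All such digits of $\Phi$ are therefore constant on all but a
proportion $O(2^{-K})$ of the progressions.  Choose $P$ on which they are constant and
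\begin{equation}\label{eq:bias}
 \bigl|\E_{n\in P}\,e(\Phi(n)+\psi(n))\bigr|\ge N^{-o(1)}.
\end{equation}

Consider one family.  By \eqref{eq:minor} and the Erd\H os--Tur\'an inequality
\cite[Chapter~2]{KuipersNiederreiter} with cutoff $2^{10K}$,
\begin{equation}\label{eq:discrepancy}
 (q\alpha j+\rho)_{0\le j<J'}\ \text{ has discrepancy }O(2^{-9K})
\end{equation}
whenever $0<|q|\le2^{5K}$ and $J'\ge N/2^{20K}$.

Let $\vartheta_i$ be the weight of the $i$th window, and from now on put
$\rho_i=(dn_0+a)/2^{x_i}$.  The window contributes
$\vartheta_iW_K(h\beta_{x_i}j+\rho_i)$ on $P$.  By \eqref{eq:common}, its digits agree
with those of $B_i\alpha j+\rho_i$ unless $\|2^K(B_i\alpha j+\rho_i)\|\le2^{-3K}$.  By
\eqref{eq:discrepancy}, this excludes $O(2^{-3K}J)$ values of $j$.  For all other $j$,
the family contributes $f(\alpha j)$ with $f$ as in \eqref{eq:dilates}, and
\eqref{eq:cluster} is valid at $y=\alpha j$.  Pass to a subsequence on which the
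clusters of all families are defined.

\subsection{Isolating a family}

\begin{prop}\label{prop:cancel}
Every cluster of every family is cancelling.
\end{prop}

\begin{proof}
Suppose that a family has a cluster that is not cancelling.  Cut the positions of
nonzero weight outside this family into a fixed number $D_0$ of intervals
$(y_w-K_w,y_w]$ of constant weight, with $K_w\le K$.  The $w$th interval contributes a
factor $g_w(\xi_wj+\rho_w')$ to \eqref{eq:bias}.  Here $\xi_w=h\beta_{y_w}$, $|g_w|=1$,
and $g_w(y)$ depends only on the first $K_w$ digits of $\{y\}$.  By adding factors
$g_w=1$ with $\xi_w=K_w=0$, we may assume $D_0\ge C$.  Take $\zeta_0<1$ from
Proposition~\ref{prop:dilates}, and put $\mu=\zeta_0/4$.

\emph{Smoothing.}  Let $g_w^\pm(y)$ be the average of $g_w(y\pm t)$ over
$0\le t\le2^{-K_w-1}$.  These functions have Lipschitz constant $O(2^{K_w})$, and
\[
 g_w(y)=(1-\chi(2^{K_w}y))g_w^+(y)+\chi(2^{K_w}y)g_w^-(y).
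\]
Expand the factors $\chi$ by Lemma~\ref{lem:rational}.  For some choice of signs and
some polynomial $\psi_1$ of degree at most $C$,
\begin{equation}\label{eq:smoothed}
 \Bigl|\E_{j<J}\,e(f(\alpha j)+\psi_1(j))\prod_wg_w^\pm(\xi_wj+\rho_w')\Bigr|
 \ge N^{-o(1)}.
\end{equation}

\emph{The shifts.}  Fix $w$ and put
\[
 U=2^{K_w+\lceil\mu K\rceil},\qquad V=2^K,\qquad H=\lfloor J/2^K\rfloor,\qquad
 \Theta=UV/H.
\]
Then $U\le2^{2K}$ and $\Theta\le2^{11K}/N$.  We construct a random integer
$n_w\in[0,H)$ such that $\xi_wn_w$ always lies in one arc of length $1/U$, while
\begin{equation}\label{eq:shift-spread}
 \mathbb P(\alpha n_w\in I)\ll2^{\mu K}/V
 \quad\text{for every arc $I$ of length $1/V$.}
\end{equation}

Suppose first that $\|q_0\xi_w\|\le\Theta$ for some $1\le q_0\le U$.  Take $n_w=q_0i$ with
$i$ uniform in $0\le i<\lfloor1/(\Theta U)\rfloor$.  This range has length at least
$N/2^{20K}$, so \eqref{eq:shift-spread} follows from \eqref{eq:discrepancy}.

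Otherwise choose an arc $I_0$ of length $1/U$ that contains $\xi_wn$ for at least $H/U$
integers $0\le n<H$.  Let $n_w$ be uniform among them.  Majorizing both indicators by
Fej\'er kernels gives
\[
 \#\{n<H:\xi_wn\in I_0,\ \alpha n\in I\}
 \ll\frac1{UV}\sum_{\substack{|p|<V\\|q|<U}}
 \min\Bigl(H,\frac1{\|p\alpha+q\xi_w\|}\Bigr)
 \ll\frac H{UV}(\mathcal N+1),
\]
where $\mathcal N$ counts the pairs with $\|p\alpha+q\xi_w\|\le\Theta$.  By
\eqref{eq:minor}, each $q$ occurs in at most one such pair.  If $q\ne0$, then $p\ne0$ by
the present assumption.  Proposition~\ref{prop:families}(iii) places $y_w-\nu_2(q)$ in
the family, and hence outside $(y_w-K_w,y_w]$.  Thus $2^{K_w}\mid q$.  It follows that
$\mathcal N\ll2^{\mu K}$, which proves \eqref{eq:shift-spread}.

\emph{Elimination.}  Take the $n_w$ independent.  Replacing $j$ by $j+\sum_wn_w$ in
\eqref{eq:smoothed} costs $O(2^{-K})$.  Up to $O(2^{-\mu K})$, the $w$th factor
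$g_w^\pm$ then does not depend on $n_w$.  Apply Lemma~\ref{lem:box}.  The $D_0$-fold
difference of $\psi_1$ is constant in $j$, so with $z_w=\alpha(n_w'-n_w)$ we obtain
\[
 \E_{n,n'}\Bigl|\E_{j<J}\,\Delta_{z_1}\cdots\Delta_{z_{D_0}}e(f)
 \Bigl(\alpha j+\alpha\sum_wn_w\Bigr)\Bigr|\ge N^{-o(1)}.
\]
The differenced function is a step function on $\T$ with at most $2^KN^{o(1)}$ jumps.
By \eqref{eq:discrepancy}, the average over $j$ equals its integral up to $O(2^{-K})$.
In view of \eqref{eq:shift-spread}, this contradicts Proposition~\ref{prop:dilates}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}\textup{(i)} and \ref{thm:packets}]
On $P$, the digits outside the windows are constant with at most $\eps k/2$ exceptions,
each of cost one.  Apart from $o(J)$ values of $j$, each cluster contributes a constant
plus \eqref{eq:cluster} at $y=\alpha j$.  By Proposition~\ref{prop:cancel} and
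Lemma~\ref{lem:balanced}(i), the clusters together are congruent to a carry sum of cost
\[
 O\Bigl(\frac KT\log(2T)\Bigr)+o(K)
\]
for each fixed $T$, with an implied constant independent of $T$.  For large $T$ this is
less than $\eps k/2$.  A carry in $j$ is also a carry in $n=n_0+hj$.  Hence $\Phi$ is
$\eps$-reducible.

For each cluster and each of its $T$-balanced levels $\ell$, form a packet from the
positions $x_i-\ell$ of nonzero weight, ignoring empty packets.  This omits $o(k)$
digits of the windows.  By Lemma~\ref{lem:multiplication}, for all but $o(J)$ values of
$j$ the weighted sum over the packet is a constant plus
\[
 \sum_g\lambda_g\chi(2^\ell B\alpha j+2^\ell\gamma_g).
\]
This is an integer unless the arc of some group, translated by $2^\ell B\alpha j$,
meets $\frac12\Z$.  By \eqref{eq:discrepancy}, that happens for a proportion
$O(2^{-T})+o(1)$ of the $j$.  So Theorem~\ref{thm:packets}(i) holds for large $T$.  A
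single digit in a window takes each value with frequency $\frac12+o(1)$, so a packet
has at least two members.

Finally, \eqref{eq:common} and $B_i=b_iB$ give
\[
 \|h(b_{i'}\beta_{x_i-\ell}-b_i\beta_{x_{i'}-\ell})\|\le2^{2K}N^{o(1)-1}.
\]
With \eqref{eq:frequency}, this proves Theorem~\ref{thm:packets}(ii).  The packet sizes
and the $b_i$ are bounded along the sequence, so they are eventually at most $1/\eta$.
The members of the sequence are therefore not all counterexamples, a contradiction.
\end{proof}

\subsection{The converse}

\begin{lem}\label{lem:whitney}
Let $I\subseteq\T$ be a half-open arc, $\alpha,\rho\in\R$ and $J\ge1$.  On $0\le j<J$, the
indicator of $\alpha j+\rho\in I$ is a finite sum of nonnegative functions $w$ of Wiener
norm $O(1)$ with $\sum_w(\E w)^{1/2}=O(1)$.  The constants are absolute.
\end{lem}

\begin{proof}
After a small translation of $I$, the indicator is unchanged and no point $\alpha j+\rho$
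is an endpoint.  Use the partition of unity of the open arc by tent functions whose nodes
are at distances $2^{-v}|I|$, $v\ge1$, from the endpoints.  Each tent has bounded Wiener
norm.  It remains to show, for every $\rho'$, that $\sum_vp_v^{1/2}=O(1)$, where $p_v$ is
the proportion of $j$ with $2^{-v-1}<\|\alpha j+\rho'\|\le2^{-v}$.

Choose a reduced fraction $p/q$ with $q\le J$ and $|\alpha-p/q|\le1/(qJ)$.  Each residue
class of $j$ modulo $q$ gives a real arithmetic progression with at most $2J/q$ terms.
These progressions lie within $1/q$ of distinct points $\rho'+c/q$ modulo one.  Hence
$p_v\ll2^{-v}$ for $2^v\le q$, and only $O(1)$ progressions contribute to the remaining
$v$.

Fix one of them and a nearby integer, and let $v_0$ be the first occupied range of
distances from that integer.  If a range $v\ge v_0+2$ is occupied, the progression has
diameter at least $2^{-v_0-2}$.  The ranges for which $2^{-v}$ is at least its step then
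contain $O(2^{v_0-v}J/q)$ terms each.  All later ranges together contain at most two
terms.  This proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Write $P=\{n_0+hj:0\le j<J\}$, and let $S\le\eps\log_2N$ be the cost of $\Psi$.  A carry of
length $T$ is constant on each of $T+2$ sets.  On one of them nothing is added to the word.
On the others, $1$ is added to a word with a given number of trailing ones.  Each set has
the form $\{j:\alpha'j+\rho'\in I\}$ for a half-open arc $I$.

Lemma~\ref{lem:whitney} gives a partition of unity subordinate to these sets with
$\sum(\E w)^{1/2}\ll T$.  Choose $j$ uniformly.  Given $j$, choose independently for each
carry a member $w$ of its partition with probability $w(j)$.  By Jensen's inequality the
Shannon entropy of this choice is at most $2\log_2\sum(\E w)^{1/2}\ll\log(2T)$.  The joint
choice therefore has entropy at most $A_1S$, with $A_1$ absolute.

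Identify a joint choice with the product $w$ of the chosen functions; its probability is
$\E w$.  Choices with $\E w<2^{-4A_1S}$ have total probability at most $1/4$.  Choices that
put more than a quarter of their mass on the set where $\Phi\not\equiv\Psi$ have total
probability at most $4\eps\le2/5$.  Take a choice of neither kind.  Since $\Psi$ is constant
on its support,
\[
 |\E_jw(j)e(\Phi(n_0+hj))|\ge\tfrac12\,2^{-4A_1S}.
\]
The Wiener norm of $w$ is $2^{O(S)}$.  Hence
$|\E_{n\in P}e(\Phi(n)+\xi'n)|\gg2^{-O(S)}$ for some real $\xi'$.  Finally, the indicator of
$P$ has Wiener norm $O(\log N)$ on $[0,N)$, and $|P|\ge N^{1-\eps}$.
\end{proof}

\subsection{Weights modulo $2^k-1$}

\begin{proof}[Proof of Corollary~\ref{cor:cyclic}]
We may assume $\eps\le1$.  Put $\eps'=\eps/10$, and take $\eta$ from
Theorem~\ref{thm:packets} for $\eps'$ and $C=2$.  Note that
$\wt(u_in+t_i)=W_k((u_in+t_i)/M)$.

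Consider the residues $R=h(b2^\ell u_i+b'2^{\ell'}u_j)$ with $1\le h\le2M^{\eps'}$,
$|b|,|b'|\le1/\eta$ and $0\le\ell,\ell'<k$.  For large $k$ there are at most $M^{2\eps'}$ of
them.  If $R$ has additive order $q>1$ and $v$ is a uniform random unit, then
\[
 \mathbb P(\|vR/M\|\le M^{\eps'-1})\le2M^{\eps'-1}q/\varphi(q)\ll M^{2\eps'-1}.
\]
Multiplying all $u_i$ by a unit changes neither the hypothesis nor the conclusion.  We may
thus assume that, for these residues, $\|R/M\|\le M^{\eps'-1}$ implies $M\mid R$.

Apply Theorem~\ref{thm:packets} with $N=M$.  The difference satisfies $h\le2M^{\eps'}$.  A
digit constant on $P$ would give $\|h2^\ell u_i/M\|\le1/|P|$, and hence $M\mid h$.  This is
impossible.  So for each $i$, some digit of the $i$th term lies in a packet, and
\[
 h(b2^\ell u_i+b'2^{\ell'}u_j)\equiv0\pmod M,\qquad(j,\ell')\ne(i,\ell).
\]
If $j=i$, then after interchanging the two digits if necessary, $M$ divides $h(b+2^mb')$
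for some $1\le m\le k/2$.  This integer is nonzero and smaller than $M$ in absolute value, a
contradiction.  Hence $j\ne i$, and the required greatest common divisor is at least
$M/h\ge M^{1-\eps}$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

Shift correlations play two roles above.  They are the simplest case of
\eqref{eq:general-sum}, and Proposition~\ref{prop:cancel} shows that every other failure of
a power saving reduces to them.  Reflection and multiplication, the two identities in
Lemma~\ref{lem:multiplication}, are all that is needed for the reduction.

The two parts of Theorem~\ref{thm:main} also show that phases of higher degree give no new
obstruction.  If $e(\Phi)$ has correlation $N^{-o(1)}$ with a polynomial phase of bounded
degree, then it has correlation $N^{-o(1)}$ with a linear phase.

The theorem has three limitations.  The proof uses compactness and gives no explicit value
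of $\eta$.  The weights $\theta_i$ are fixed, so it does not decide median inequalities such
as the one conjectured in \cite{TangCarletTang}; those also involve weights of size
$(\log N)^{-1/2}$.  Finally, it does not distinguish between the different sizes
$N^{1-o(1)}$.  One may ask whether a sum of size $\gg N$ forces a representation by a
bounded number of carries on a progression of length $\gg N$.

\begin{thebibliography}{99}

\bibitem{Besineau}
J. B\'esineau,
Ind\'ependance statistique d'ensembles li\'es \`a la fonction ``somme des chiffres'',
\emph{Acta Arith.} \textbf{20} (1972), 401--416.

\bibitem{Cheng}
K. Cheng,
A first-exit proof of Cusick's sum-of-digits conjecture,
arXiv:2606.23398, 2026.

\bibitem{CDG}
F. R. K. Chung, P. Diaconis and R. L. Graham,
Random walks arising in random number generation,
\emph{Ann. Probab.} \textbf{15} (1987), 1148--1165.

\bibitem{Cusick}
T. W. Cusick,
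Proof of the Tu--Deng conjecture,
arXiv:2608.14821, 2026.

\bibitem{DartygeTenenbaum}
C. Dartyge and G. Tenenbaum,
Sommes des chiffres de multiples d'entiers,
\emph{Ann. Inst. Fourier (Grenoble)} \textbf{55} (2005), 2423--2474.

\bibitem{DMR}
M. Drmota, C. Mauduit and J. Rivat,
Normality along squares,
\emph{J. Eur. Math. Soc.} \textbf{21} (2019), 507--548.

\bibitem{FouvryMauduit}
\'E. Fouvry and C. Mauduit,
Sommes des chiffres et nombres presque premiers,
\emph{Math. Ann.} \textbf{305} (1996), 571--599.

\bibitem{Gelfond}
A. O. Gelfond,
Sur les nombres qui ont des propri\'et\'es additives et multiplicatives donn\'ees,
\emph{Acta Arith.} \textbf{13} (1968), 259--265.

\bibitem{Konieczny}
J. Konieczny,
Gowers norms for the Thue--Morse and Rudin--Shapiro sequences,
\emph{Ann. Inst. Fourier (Grenoble)} \textbf{69} (2019), 1897--1913.

\bibitem{KuipersNiederreiter}
L. Kuipers and H. Niederreiter,
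\emph{Uniform Distribution of Sequences},
Wiley, New York, 1974.

\bibitem{LiuLuoXie}
R. Liu, H. Luo and T. Xie,
A complete proof for Tu--Deng conjecture,
arXiv:2608.05187, 2026.

\bibitem{MauduitRivat}
C. Mauduit and J. Rivat,
La somme des chiffres des carr\'es,
\emph{Acta Math.} \textbf{203} (2009), 107--148.

\bibitem{MullnerSpiegelhofer}
C. M\"ullner and L. Spiegelhofer,
Normality of the Thue--Morse sequence along Piatetski-Shapiro sequences, II,
\emph{Israel J. Math.} \textbf{220} (2017), 691--738.

\bibitem{SeveralBases}
\emph{Prime numbers in several bases},
preprint, arXiv:2612.37592, 2026.

\bibitem{Spiegelhofer}
L. Spiegelhofer,
The level of distribution of the Thue--Morse sequence,
\emph{Compos. Math.} \textbf{156} (2020), 2560--2587.

\bibitem{SpiegelhoferWallner}
L. Spiegelhofer and M. Wallner,
The binary digits of $n+t$,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{24} (2023), 1--31.

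\bibitem{TangCarletTang}
D. Tang, C. Carlet and X. Tang,
Highly nonlinear Boolean functions with optimal algebraic immunity and good
behavior against fast algebraic attacks,
\emph{IEEE Trans. Inform. Theory} \textbf{59} (2013), 653--664.

\bibitem{Toumi}
N. Toumi,
The level of distribution of the sum-of-digits function in arithmetic progressions,
arXiv:2504.02784, 2025.

\bibitem{TuDeng}
Z. Tu and Y. Deng,
A conjecture about binary strings and its applications on constructing
Boolean functions with optimal algebraic immunity,
\emph{Des. Codes Cryptogr.} \textbf{60} (2011), 1--14.

\end{thebibliography}
\end{document}
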